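\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\def\Z{{\mathbb Z}}
\def\Pr{{\mathbb P}}
\def\Gc{{\mathcal G}}
\def\Fc{{\mathcal F}}
\def\Pc{{\mathcal P}}
\def\Ps{{\mathscr P}}
\def\eps{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\E}{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{keywords}{Keywords}
\newtheorem*{msc}{Mathematics Subject Classification 2020}

\begin{document}

\title{Gaussian fluctuations and sharp noise sensitivity for percolation on random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keep each edge of the square lattice with probability $r>1/2$, and run critical bond percolation on the resulting subgraph. Ahlberg proved that box crossings are then almost surely noise sensitive. We find the exact amount of noise required, simultaneously for all $r$, and we allow $r$ to tend to $1/2$ with the size $n$ of the box. The main step is a Gaussian tail bound, with the correct variance and a matching lower bound, for crossing probabilities conditioned on the subgraph. If the arm exponents take their conformally invariant values, then the bound holds for deviations of every size, and gives a necessary and sufficient condition for the subgraph to behave almost surely like the full lattice. The transition then occurs when $r-1/2$ is $(\log\log n)^{3/2+o(1)}$ times the width of the near-critical window.

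\begin{keywords}
Noise sensitivity, near-critical percolation, random environment, concentration.
\end{keywords}

\begin{msc}
60K35, 60K37, 60C05.
\end{msc}
\end{abstract}

\section{Introduction}

Give each edge of $\Z^2$ an independent weight, uniform on $[0,1]$, and let $\eta_p$ be the set of edges of weight at most $p$. For $r>1/2$, the critical configuration $\eta_{1/2}$ arises from percolation with parameter $1/(2r)$ on the random graph $\eta_r$. We ask how closely percolation on one realization of this graph, the \emph{quenched} model, resembles critical percolation on the whole lattice, the \emph{annealed} model.

Benjamini, Kalai and Schramm~\cite{BKS} proved that annealed box crossings are noise sensitive. Schramm and Steif~\cite{SS} made this quantitative, Garban, Pete and Schramm~\cite{GPS} found the exact amount of noise needed, and Tassion and Vanneuville~\cite{TV} extended the sharp result to all arm events. Ahlberg~\cite{A} showed that, for fixed $r>1/2$ and a fixed amount of noise, crossings remain noise sensitive on almost every $\eta_r$. He also deduced from~\cite{GPS} that the quenched crossing probability approaches the annealed one, in probability, once $r$ leaves the near-critical window. We sharpen both of his results.

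Similar questions have been studied for Voronoi percolation. There, quenched crossing probabilities were shown to concentrate in~\cite{AGMT}, their variance was bounded in terms of the four-arm probability in~\cite{V}, and the quenched near-critical limit was recently identified, in probability, in~\cite{OAI2}. The strongest tail bound that we know of in that model, $4\exp(-te^{(\log\log n)^2})$ for a deviation of size $t$, is due to Ahlberg, de la Riva and Griffiths~\cite{ARG}.

We mostly use the notation of~\cite{A}. Let $g_n$ be the indicator of an open horizontal crossing of $[0,n]\times[0,n']$, where $n'/n$ is bounded away from zero and infinity. Constants $c,C>0$ depend only on this bound, unless we say otherwise. Let $\alpha_4(m,m')$ be the critical probability of four alternating arms between radii $m$ and $m'$, and let $\alpha_4(n)=\alpha_4(1,n)$. The set $\Ps_n$ of pivotal edges for $g_n$ satisfies $\E|\Ps_n|\asymp n^2\alpha_4(n)$ at criticality~\cite{GPS}. Write $(\eta_{1/2},\eta_r)=(\psi\cdot\xi,\psi)$, where $\psi$ and $\xi$ are independent with densities $r$ and $1/(2r)$. Let $\xi^\eps$ be obtained from $\xi$ by resampling each edge with probability $\eps$, and set
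$$
Q_n(r,\eps):=\E\big[g_n(\psi\cdot\xi)\,g_n(\psi\cdot\xi^\eps)\,\big|\,\psi\big],\qquad h_n(r):=\E\big[g_n(\eta_{1/2})\,\big|\,\eta_r\big].
$$
Thus $Q_n(r,0)=h_n(r)$ and $Q_n(r,1)=h_n(r)^2$. If $\omega$ is a critical configuration, then a computation for a single edge gives
\be\label{eq:law}
(\psi\cdot\xi,\psi\cdot\xi^\eps)\,\overset{d}{=}\,(\omega,\omega^{\eps\tau}),\quad\text{where }\tau=\tau(r):=2-1/r.
\ee
The case $\eps=1$ is the link between partial observation and noise used in~\cite{A}.

\subsection{Sharp noise sensitivity on random subgraphs}

Theorem~3 of~\cite{A} says that $Q_n(r,\eps)-h_n(r)^2\to0$ almost surely, for fixed $r>1/2$ and $\eps>0$. Our first result locates the threshold in $\eps$.

\begin{thm}\label{thm:NS}
Almost surely, for all $r\in(\frac12,1]$ and all sequences $(\eps_n)_{n\ge1}$ in $[0,1]$,
$$
Q_n(r,\eps_n)-h_n(r)^2\to0\quad\Leftrightarrow\quad\eps_n\E|\Ps_n|\to\infty.
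$$
On the same event, $\eps_n\E|\Ps_n|\to0$ implies that $Q_n(r,\eps_n)-h_n(r)\to0$.
\end{thm}

For one $r$ and one sequence $(\eps_n)$, convergence in probability follows directly from~\eqref{eq:law} and~\cite{GPS}. In Theorem~\ref{thm:NS} a single null set serves for all of them. The theorem is a special case of Theorem~\ref{thm:as} below, in which $r$ may depend on $n$.

\subsection{Gaussian fluctuations of quenched probabilities}

Let $L=L(r)$ be the least $\ell\ge1$ with $\ell^2\alpha_4(\ell)\ge1/\tau(r)$. This is the correlation length at density $r$, up to constants. Set
$$
\sigma=\sigma_n(r):=\frac{n\,\alpha_4(n)}{L\,\alpha_4(L)}\quad\text{for }n\ge L,
$$
and $\sigma_n(r):=1$ for $n<L$. For $r\le3/4$ one has $\Var h_n(r)\asymp\sigma^2$, by~\cite{GPS} or~\cite{TV}. We show that $\sigma$ governs the tails as well. One part of the result uses the following values of arm exponents.
\begin{itemize}
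\item[(E)] At criticality, the probabilities of four alternating arms, of three arms not all of one colour, of one arm in a half-plane, and of one arm in a quarter-plane, between radii $m$ and $m'$, are $(m/m')^{a+o(1)}$ as $m'/m\to\infty$, with $a=\frac54,\frac23,\frac13,\frac23$ respectively.
\end{itemize}
On the triangular lattice these values are consequences of conformal invariance~\cite{Smi,SW}. Conformal invariance on $\Z^2$ has been announced in~\cite{OAI1}, and the derivation in~\cite{SW} should then give~(E). As we know of no written account of this, we keep~(E) as a hypothesis and state it wherever it is used.

\begin{thm}\label{thm:gauss}
There are $c,C,t_0>0$ such that the following hold for all large $n$, all $r\in(\frac12,1]$ and all $\eps\in[0,1]$.
\begin{enumerate}[(i)]
\item For every $t>0$,
$$
\Pr\big(|Q_n(r,\eps)-\E Q_n(r,\eps)|\ge t\big)\,\le\,2\exp\big(-c\min\{t^2/\sigma^2,(n/L)^c\}\big).
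$$
\item If {\rm(E)} holds, then the same probability is at most $2\exp(-ct^2/\sigma^2)$ for every $t>0$.
\item If $r\le3/4$ and $0<t\le t_0$, then for either choice of sign
$$
\Pr\big(\pm(h_n(r)-\E h_n(r))\ge t\big)\,\ge\,c\exp(-Ct^2/\sigma^2).
$$
\end{enumerate}
\end{thm}

For fixed $r\le3/4$ and a fixed small $t$, the probability of a deviation is therefore $\exp(-n^{1/2+o(1)})$ under~(E). Some information on exponents is unavoidable in~(ii). Indeed, $\eta_r$ has no crossing with probability at least $e^{-Cn}$, so~(ii) implies that $\alpha_4(n)\ge cn^{-3/2}$.

We prove the upper bounds by revealing $\psi$ box by box, as in~\cite{AGMT,V}. As in~\cite{ARG}, concentration at small scales is fed back into bounds on the increments at larger scales. Our control of pivotal probabilities is a discrete form of Kesten's stability argument~\cite{K}. Two further ideas let the induction close without loss. Boxes with an atypical environment are revealed in a single step, and at the top scale they are treated as impurities, in the spirit of~\cite{BN}. An impurity can matter only through a three-arm event, and this suffices because $\frac23>2\cdot\frac54-2$.

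\subsection{Almost sure behaviour close to the near-critical regime}

Now let $r_n\in(\frac12,1]$ depend on $n$, and let $\Delta_n:=(r_n-\frac12)\E|\Ps_n|$. By~\cite[Theorem~4]{A}, $h_n(r_n)-\E h_n(r_n)\to0$ in probability when $\Delta_n\to\infty$. We ask when, almost surely,
\be\label{eq:star}
\lim_{n\to\infty}\ \sup_{r\ge r_n}\ \sup_{\eps\in[0,1]}\big|Q_n(r,\eps)-\E Q_n(r,\eps)\big|=0.
\ee
Let $\bar\sigma_k:=\max\{\sigma_n(r_n):2^k\le n<2^{k+1}\}$.

\begin{thm}\label{thm:as}
Let $(r_n)_{n\ge1}$ be any sequence in $(\frac12,1]$.
\begin{enumerate}[(i)]
\item There is $C$ such that~\eqref{eq:star} holds almost surely if $\Delta_n\ge(\log\log n)^C$ for all large $n$.
\item If $\sum_k\exp(-c/\bar\sigma_k^2)=\infty$ for some $c>0$, then $\limsup_n|h_n(r_n)-\E h_n(r_n)|>0$ almost surely.
\item If {\rm(E)} holds, then~\eqref{eq:star} holds almost surely if and only if $\sum_k\exp(-c/\bar\sigma_k^2)<\infty$ for every $c>0$.
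\end{enumerate}
Whenever~\eqref{eq:star} holds, $Q_n(r_n,\eps_n)-h_n(r_n)^2\to0$ if and only if $\eps_n\Delta_n\to\infty$.
\end{thm}

If $\bar\sigma_k$ is non-increasing, then the condition in~(iii) says that $\sigma_n(r_n)^2\log\log n\to0$. Under~(E) we have $\sigma_n(r_n)^2=\Delta_n^{-2/3+o(1)}$ as $\Delta_n\to\infty$. So for $\Delta_n=(\log\log n)^a$, statement~\eqref{eq:star} holds when $a>3/2$ and fails when $a<3/2$. Leaving the near-critical window is therefore not enough for almost sure convergence.

\begin{remark}
In case~(ii) we prove that~\eqref{eq:star} fails. We do not prove that the quenched covariance, for fixed $\eps$, fails to tend to zero.
\end{remark}

\section{Partitions and pivotal boxes}

Besides the Russo--Seymour--Welsh (RSW) bounds, the Harris inequality and Reimer's inequality~\cite{R}, we use the following known results.
\begin{itemize}
\item[(K1)] For $m\le m'$ we have $\alpha_4(m,m')\asymp\alpha_4(m')/\alpha_4(m)$ and $c(m/m')^{2-c}\le\alpha_4(m,m')\le C(m/m')^{1+c}$. In a half-plane, two and three alternating arms have probability of order $m/m'$ and $(m/m')^2$. See~\cite{GPS,N}.
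\item[(K2)] $\Cov(g_n(\omega),g_n(\omega^{\eps_n}))\to0$ if and only if $\eps_n\E|\Ps_n|\to\infty$, and $\Pr(g_n(\omega)\ne g_n(\omega^{\eps_n}))\to0$ if $\eps_n\E|\Ps_n|\to0$. See~\cite[Corollary~1.2]{GPS}; the `only if' part is Jensen's inequality for the spectral sample.
\item[(K3)] If $A$ is an alternating arm event in the plane or a half-plane, with inner radius at least $L(r)$, then $\Pr(\omega\in A,\omega^\tau\in A)\le C\Pr(\omega\in A)^2$. See~\cite[Theorem~1.4 and Section~10]{TV}.
\item[(K4)] For $r\le3/4$, the RSW bounds hold at density $r$ up to any fixed multiple of $L(r)$. If all parameters of a product measure are within $c/(\ell^2\alpha_4(\ell))$ of $1/2$, then its four-arm probabilities up to scale $\ell$ are comparable to the critical ones. If also $\ell=n$, then each edge in the central half of the rectangle is pivotal for $g_n$ with probability at least $c\,\alpha_4(n)$. See~\cite{K,N}.
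\end{itemize}

Fix $r$, $\eps$ and the rectangle $R$, and let $\underline n=\min\{n,n'\}$. Let $G$ be the graph obtained from $R$ by contracting its left and right sides to two vertices, the \emph{terminals}. A \emph{box} is a half-open rectangle with integer corners, identified with the set of edges of $G$ whose midpoints it contains. For a square $b$, we write $mb$ for the concentric square $m$ times as large. Distances are in the sup norm, and all boxes have diameter at most $\underline n/4$.

For a box $W$, let $\partial W$ consist of the terminals and the vertices incident to edges both in and outside $W$. Let $\pi_W(\omega)$ be the partition of $\partial W$ induced by open paths in $W$. The crossing event, and $\pi_{W'}$ for $W'\supset W$, depend on the configuration in $W$ only through $\pi_W$. For boxes $V\subset W$, let $A(V,W)$ be the event that $\pi_W$ can be changed by modifying $\omega$ in $V$. It depends only on the edges of $W\setminus V$, and
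\be\label{eq:sub}
A(V,W)\subset A(V,V')\cap A(V',W)\quad\text{for }V\subset V'\subset W.
\ee
We take $A(W,W)$ to be the sure event.

Call the left and right sides of $R$ open, and the top and bottom closed. If changing an edge $f$ changes $\pi_W$, then by planar duality $f$ has four disjoint arms of alternating colours. Each ends on the boundary of $W$ or on a side of $R$ of its own colour, and no two end on the same side.

For a set $S$ of edges, let $\mu_S$ be the conditional law of the pair $(\omega,\omega')=(\psi\cdot\xi,\psi\cdot\xi^\eps)$ given the restriction of $\psi$ to $S$. This is a product measure over the edges, symmetric in $\omega$ and $\omega'$. The marginals of $\mu_\emptyset$ are critical. Events such as $A(V,W)$ refer to $\omega$, and we write $\Pi_W=(\pi_W(\omega),\pi_W(\omega'))$.

For a point $x$ at distance $d_x$ from the nearest corner of $R$ (rounded up to a positive integer), set
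$$
\beta_x(m,m'):=\frac{w_x(m')}{w_x(m)},\qquad w_x(m):=\alpha_4(m\wedge d_x)\,\frac{d_x}{m\vee d_x}.
$$
By~(K1), $\beta_x(m,m')\le Cm/m'$ for $m\le m'$, and $w_x(2m)\asymp w_x(m)$. If $x$ runs over the centres of the squares of side $m$ that tile a square of side $m'$, then
\be\label{eq:squares}
\sum_x\beta_x(m,m')^2\,\le\,C\,(m'/m)^2\alpha_4(m,m')^2.
\ee
Indeed, for dyadic $d\in[m,m']$, the points with $d_x\vee m\asymp d$ contribute at most $C(d/m)^2\alpha_4(m,d)^2(d/m')^2$. By~(K1) this is at most $(d/m')^c$ times the right-hand side.

\begin{lma}\label{lma:four}
Let $m\ge L$. If $V$ lies within distance $m$ of $x$, and $W$ contains the square of radius $m'$ around $x$, then $\E\big[\mu_S(A(V,W))^2\big]\le C\beta_x(m,m')^2$ for every $S$. In particular, $\mu_\emptyset(A(V,W))\le C\beta_x(m,m')$.
\end{lma}

\begin{proof}
By Jensen's inequality we may take $S$ to contain all edges. By~\eqref{eq:law}, the left-hand side is then the probability that both $\omega$ and $\omega^\tau$ are in $A(V,W)$. Let $d$ be the distance from $x$ to the boundary of $R$. The event forces four alternating arms at radii below $d$, three alternating arms in a half-plane at radii between $d$ and $d_x$, and two arms of opposite colours in a half-plane at radii above $d_x$. Here each range is intersected with $[m,m']$, and shortened by a constant factor so that the three regions are disjoint. Apply~(K3) in each region, and then~(K1).
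\end{proof}

\begin{lma}\label{lma:three}
If $\pi_W$ can be changed by modifying $\omega$ on a set $H$, then some edge of $H\cap W$ has three disjoint arms in $\omega$, not all of one colour, which end as described above.

There is $\zeta\in(0,1)$ with the following property. Let $V$ be a square of side $m$ at distance $m'$ from the boundary of $W$. The existence of such arms from an edge of $V$ implies an event which is determined outside $V$ and has critical probability at most $C(m/m')^\zeta$. Under {\rm(E)}, we may take $\zeta=0.6$.
\end{lma}

\begin{proof}
By monotonicity, $\pi_W$ changes either when all of $H$ is closed or when all of $H$ is opened. Assume the former; the other case is the same with the colours exchanged. Let $H'\subset H$ be a minimal set whose closing changes $\pi_W$, and let $\tilde\omega=\omega\setminus H'$. By minimality, every edge of $H'$ has four alternating arms in $\tilde\omega$. Follow a closed arm from one of them, and let $f$ be the last edge of $H'$ that is met, the starting edge included. The rest of that arm is closed in $\omega$, and the two open arms of $f$ in $\tilde\omega$ are open in $\omega$.

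Each side of $R$ absorbs at most one arm. So we see three arms at radii where no side is met, two disjoint arms in a half-plane where one side is met, and one arm in a quarter-plane near a corner. The RSW bounds give some $\zeta>0$. Under~(E), and by Reimer's inequality in the second range, each of the three exponents is at least $2/3$.
\end{proof}

\section{Comparing the quenched and annealed measures}

Let $M$ be a power of two, to be chosen later, and let $\ell_j=2^jML$. A \emph{block of level $j\ge0$} is a square of the grid $\ell_j\Z^2$. We only use levels with $\ell_j\le\underline n/100$. Set $s_j:=2^j\alpha_4(\ell_j)/\alpha_4(\ell_0)$, so that $c2^{-(1-c)j}\le s_j\le C2^{-cj}$.

For a block $b$ and a union $S$ of some of its eight neighbours, let $D(b,S)$ be the total variation distance between the laws of $\Pi_{3b}$ under $\mu_{S\cup b}$ and under $\mu_S$. The \emph{discrepancy} of $b$ is
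$$
D(b):=\max_SD(b,S).
$$
It takes values in $[0,1]$ and depends only on $\psi$ in $3b$.

Throughout this section $B$ is a block of level $k$, and $S$ is a union of other blocks of level $k$. We use two large parameters, $K_0=2^{k_0}\ge2^{10}$ and $K=2^{k_1}\ge32K_0$, and write $k'=k-k_0$. For a block $a$ of level $k'$, let $a^\#=(K_0/4-1)a$. Unnumbered constants in this section do not depend on $M$, $K_0$ or $K$.

Let $F$ be a $[0,1]$-valued function of $\Pi_{2B}$ and of the pair $(\omega,\omega')$ outside $2B$. We want to estimate
$$
X(F):=\mu_{S\cup B}(F)-\mu_S(F).
$$
Order the level-$0$ blocks of $B$ so that every block $b\subset B$ is an interval, and reveal $\psi$ in this order, after revealing it outside $B$. Let $S_b$ be the union of $S$ and the part of $B$ that precedes $b$. Then $X_b:=\mu_{S_b\cup b}(F)-\mu_{S_b}(F)$ has mean zero given what is revealed before $b$. The two measures agree outside $b$, so
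\be\label{eq:incr}
|X_b|\,\le\,2\mu_{S_b}\big(A(b,2B)\big).
\ee

\subsection{Discrepancies reduce to finitely many tests}

Let $N$ be the number of clusters of $\omega$ in $3B\setminus2B$ that meet both $\partial(2B)$ and $\partial(3B)$ and contain no terminal. Let $\chi$ denote the restriction of $(\omega,\omega')$ to $3B\setminus2B$, and set $T_m=2^{16^{m+2}}$.

\begin{lma}\label{lma:tests}
\begin{enumerate}[(a)]
\item For each $m$ and $\chi$ there is a family $\Fc_\chi$ of at most $T_m$ indicator functions of $\Pi_{2B}$, not depending on $\psi$, such that for every union $S$ of neighbours of $B$
$$
D(B,S)\,\le\,2\mu_S(N>m)+\int\max_{F\in\Fc_\chi}X(F)\,d\mu_S(\chi).
$$
\item There is a function $o_M$, tending to zero as $M\to\infty$, such that $\E D(B)\le o_M$ for all blocks $B$ and all $n$, $r$, $\eps$.
\item Let $k'\ge0$. If $\mu_S(A(3a,a^\#))\le1/2$ for all level-$k'$ blocks $a$ with $a^\#\subset3B$, then $\mu_S(N>m)\le CK_02^{-m/(CK_0)}$.
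\end{enumerate}
\end{lma}

\begin{proof}
(a) Given $\chi$, choose a vertex of $\partial(3B)$ in each cluster counted by $N$, and add the terminals. The partition $\pi_{3B}$ is determined by $\chi$ and by its restriction to these vertices. By planarity this restriction is non-crossing, so it takes at most $4^{N+2}$ values. If $N\le m$ for both $\omega$ and $\omega'$, then $\Pi_{3B}$ takes at most $16^{m+2}$ values, and we let $\Fc_\chi$ consist of the indicators of all sets of such values. Otherwise let $\Fc_\chi=\{0\}$. Since $\chi$ has the same law under both measures, the bound follows by conditioning on $\chi$.

(b) Reveal $B$ in squares of side $L$. The increments are orthogonal and satisfy~\eqref{eq:incr}. By Lemma~\ref{lma:four} and~\eqref{eq:squares},
$$
\E X(F)^2\,\le\,C(\ell_k/L)^2\alpha_4(L,\ell_k)^2\,\le\,CM^{-c}.
$$
For $F\in\Fc_\chi$, the variable $X(F)$ depends on $\psi$ in $2B$, whereas $\mu_S(\chi)$ depends on $\psi$ outside $2B$. Hence $\E D(B,S)\le2\mu_\emptyset(N>m)+CT_mM^{-c}$. The first term tends to zero with $m$, uniformly, by the RSW bounds and Reimer's inequality.

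(c) At most $CK_0$ blocks $a$ of level $k'$ meet the boundary of $\frac52B$, and each has $a^\#\subset3B\setminus2B$. Every cluster counted by $N$ crosses $a^\#\setminus3a$ for one of them. Suppose that $2i$ distinct clusters cross this annulus, and number them in cyclic order. Open crossings in clusters $2j-1$ and $2j$, together with the closed arms on the two sides of cluster $2j$, witness $A(3a,a^\#)$. These $i$ witnesses are disjoint, so by Reimer's inequality the probability is at most $2^{-i}$.
\end{proof}

\subsection{Pivotal probabilities in a typical environment}

For $1\le j\le k'$ set $\delta_j:=j^{-2}+(k'-j+1)^{-2}$, so that $\sum_j\delta_j\le4$. Call a block $b\subset B$ of level $j$ \emph{good} if $D(b',S')\le\delta_j$ whenever $b'\subset11b$ is a block of level $j$ and $S'\cup b'\subset S_b$. Whether $b$ is good is known before $b$ is revealed. If $b$ has level $j$ and centre $x$, we write $\beta_b(i,i')=\beta_x(\ell_i,\ell_{i'})$, and denote by $b_i$ the block of level $i\ge j$ that contains $b$.

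\begin{lma}\label{lma:gronwall}
Let $b\subset B$ have level $j\le k'$, and let $a=b_{k'}$. If $b_{j+1},\ldots,b_{k'}$ are good, then $\mu_{S_b}(A(b,3a))\le C\beta_b(j,k')$.
\end{lma}

\begin{proof}
Let $v_l=\mu_{S_b}(A(3b_l,3a))$. By~\eqref{eq:sub} it suffices to prove that $v_l\le C\beta_b(l,k')$ for $j<l\le k'$. This is trivial for $l>k'-3$, so fix $l\le k'-3$ and let $A=A(3b_l,3a)$.

For $i=l,\ldots,k'-3$ in turn, remove from $S_b$ the level-$i$ blocks of the ring $5b_{i+1}\setminus5b_i$, one at a time. There are $75$ of them. Each such block $b'$ satisfies
$$
b'\subset11b_i\quad\text{and}\quad3b'\subset3b_{i+3}\setminus3b_i.
$$
When $b'$ is removed, the current set meets $3b'$ in a union of level-$i$ blocks contained in $S_{b_i}$. The event $A$ depends on $3b'$ only through $\pi_{3b'}$. It is contained in $A(3b_l,3b_i)\cap A(3b_{i+3},3a)$, which does not depend on $3b'$. Since $b_i$ is good, the removal changes the probability of $A$ by at most $\delta_i$ times the probability of this intersection.

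The region $3b_i\setminus5b_l$ has already been removed, so the first event has probability at most $C\beta_b(l,i)$ by Lemma~\ref{lma:four}. The second is independent of it and still has probability $v_{i+3}$. At the end, all of $5b_{k'-2}\setminus5b_l$ has been removed, and $A$ has probability at most $C\beta_b(l,k')$. Thus
$$
v_l\,\le\,C\beta_b(l,k')+C\sum_{i=l}^{k'-3}\delta_i\,\beta_b(l,i)\,v_{i+3}.
$$
The ratios $\tilde v_l=v_l/\beta_b(l,k')$ therefore satisfy $\tilde v_l\le C+C\sum_{i\ge l}\delta_i\tilde v_{i+3}$. By the discrete Gronwall inequality they are bounded.
\end{proof}

\subsection{Pivotal probabilities in an arbitrary environment}

The next bound has a worse exponent, but it holds for every $\psi$ and is linear in the discrepancies.

\begin{lma}\label{lma:holes}
Let $i=k-k_1\ge0$. There is $C_1$, not depending on $M$, $K_0$ or $K$, such that for every block $a$ of level $k'$ and every union $S'$ of level-$i$ blocks,
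$$
\mu_{S'}\big(A(3a,a^\#)\big)\,\le\,C_1K_0^{-\zeta}+C_1K^{-\zeta}\sum_{b\subset a^\#}D(b),
$$
where the sum is over blocks of level $i$.
\end{lma}

\begin{proof}
We fix $\psi$, and may assume that $S'\subset a^\#$. Divide the level-$i$ blocks periodically into nine classes, so that for each class the \emph{tiles} $3b$ partition the plane. Let $S^\nu$ be the union of the blocks of $S'$ in the first $\nu$ classes.

We construct pairs $\bar\omega^0,\ldots,\bar\omega^9$ with laws $\mu_{S^0},\ldots,\mu_{S^9}$, and first coordinates $\omega^0,\ldots,\omega^9$. To obtain $\bar\omega^\nu$ from $\bar\omega^{\nu-1}$, resample the tile of each block $b\subset S'$ of class $\nu$, using fresh randomness and a maximal coupling of the two laws of $\Pi_{3b}$. Call $b$ \emph{faulty} if $\Pi_{3b}$ changes. This has probability at most $D(b)$. It is determined by the fresh randomness and by $\bar\omega^0$ within distance $20\ell_i$ of $b$, since each step extends the range of dependence by at most $2\ell_i$.

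Say that a configuration has property $(H,V,W)$ if it can be modified on $H$ so as to lie in $A(V,W)$. This property is preserved when $H$ or $V$ grows, or $W$ shrinks. If $H$, $V$ and $W$ are unions of tiles of class $\nu$, and $H$ contains the tiles of all faulty blocks of that class, then $\omega^\nu$ has the property if and only if $\omega^{\nu-1}$ does.

Suppose that $\omega^9$ has property $(\emptyset,3a,a^\#)$. For $\nu=9,\ldots,1$, add the faulty tiles of class $\nu$ to $H$, and round $H$ and $V$ outwards and $W$ inwards to tiles of class $\nu$. Each rounding moves boundaries by at most $2\ell_i$. Hence $\omega^0$ has property $(H,V,W)$, where now $H$ is the $20\ell_i$-neighbourhood of the faulty blocks, $V$ is that of $3a$, and $W$ is any square of level-$i$ blocks, concentric with $a$, with side between $\ell_k/16$ and $\ell_k/8$.

In particular, $\pi_W(\omega^0)$ can be changed by a modification on $H\cup V$. So some edge of $H\cup V$ has the three arms of Lemma~\ref{lma:three} in the critical configuration $\omega^0$. For $V$ this has probability at most $CK_0^{-\zeta}$. If $b$ is at distance $d\ell_i$ from the boundary of $W$, then by independence the probability that $b$ is faulty and its neighbourhood has such arms is at most $CD(b)(1+d)^{-\zeta}$. There are at least $cK$ choices of $W$, and for a given $b$ each value of $d$ occurs a bounded number of times. Since $\zeta<1$, the average of $(1+d)^{-\zeta}$ over $W$ is at most $CK^{-\zeta}$.
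\end{proof}

\subsection{An exponential supermartingale}

Assume that $k\ge k_1$ and that $\theta:=2C_1K_0^{-\zeta}\le1/2$. Let
$$
\Gc:=\Big\{\sum_{b\subset3B}D(b)\le(K/K_0)^\zeta\Big\},
$$
the sum being over blocks of level $k-k_1$. On $\Gc$, Lemma~\ref{lma:holes} gives $\mu_{S'}(A(3a,a^\#))\le\theta$ whenever $a^\#\subset3B$.

For a block $b\subset B$ of level $j\in[1,k']$, let $I_b$ be the indicator that some level-$j$ block in $11b$ has discrepancy larger than $\delta_j$. Let $p_j$ be the largest value of $\Pr(I_b=1)$ at level $j$. At level $0$ set $I_b=1$.

\begin{lma}\label{lma:mart}
For each $\lambda>0$ there are random variables $U_0,\ldots,U_{k'}\ge0$, not depending on $F$, such that $U_j=0$ if all $I_b$ of level $j$ vanish, and
\be\label{eq:super}
\E\Big[\exp\Big(\lambda X(F)-\sum_{j\le k'}U_j\Big)1_\Gc\,\Big|\,\psi\text{ outside }B\Big]\le1.
\ee
Moreover, there is $C_2=C_2(K_0)$ such that for every $J\le k'$
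\be\label{eq:comp}
\log\E\exp\Big(\sum_{j\le J}U_j\Big)\,\le\,C_2\lambda^2s_k^2\Big(1+\sum_{j=1}^J4^jp_je^{y_j}\Big),
\ee
where $y_j=C\lambda K_0^{-\zeta}(k'-j+1)^22^{j-k'}$.
\end{lma}

\begin{proof}
Start from the level-$k'$ blocks of $B$, and repeatedly split every good block of positive level into its four children. This ends in a partition $\Pc$ of $B$, and $X(F)=\sum_{b\in\Pc}X_b$. Whether $b\in\Pc$ is known before $b$ is revealed, and $I_b=1$ for $b\in\Pc$.

Let $b\in\Pc$ have level $j$, and let $a=b_{k'}$. Define $X_b'=X_b$ if $\mu_{S_a}(A(3a,a^\#))\le\theta$, and $X_b'=0$ otherwise. This condition is also known before $b$ is revealed, and it holds on $\Gc$. By~\eqref{eq:incr}, \eqref{eq:sub} and Lemma~\ref{lma:gronwall},
$$
|X_b'|\,\le\,z_b:=C\theta\,\beta_b(j,k').
$$
A centred variable $Y$ with $|Y|\le y$ has $\E e^Y\le e^{\varphi(y)}$, where $\varphi(y)=\min\{y,y^2\}$. So the successive products of $\exp(\lambda X_b'-\varphi(\lambda z_b))$ over $b\in\Pc$ form a supermartingale. This proves~\eqref{eq:super} with
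$$
U_j:=\sum_{b\subset B\text{ of level }j}\varphi(\lambda z_b)I_b.
$$

By~\eqref{eq:squares} and~(K1), the sum of $z_b^2$ over level $j$ is at most $CK_0^2s_{k'}^2/s_j^2\le CK_0^44^js_k^2$. This bounds the constant $U_0$. For $j\ge1$, the indicator $I_b$ depends only on $\psi$ in $13b$, so level $j$ splits into $169$ classes of independent indicators. Apply H\"older's inequality, giving each class of level $j$ the weight $u_j=(k'-j+1)^{-2}/338$. These weights sum to less than one. Since $\beta_b(j,k')\le C2^{j-k'}$, we have $\varphi(\lambda z_b)/u_j\le y_j$. Therefore
$$
\log\E\exp\Big(\sum_{j=1}^JU_j\Big)\le\sum_{j=1}^J\sum_bu_jp_j\big(e^{\varphi(\lambda z_b)/u_j}-1\big)\le\sum_{j=1}^Jp_je^{y_j}\sum_b\lambda^2z_b^2,
$$
which gives~\eqref{eq:comp}.
\end{proof}

\section{The Gaussian upper bound: Proof of Theorem~\ref{thm:gauss}(i) and (ii)}

We fix $\gamma<\zeta$ and a sequence $(q_j)_{j\ge0}$ with $q_0=1$ such that
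\be\label{eq:q}
q_j\ge c2^{cj},\qquad q_js_j^2\le C,\qquad q_k\le C2^{\gamma(k-j)}q_j\quad\text{for }j\le k.
\ee
For part~(i), take $q_j=2^{\gamma j}$ with $\gamma>0$ small. For part~(ii), hypothesis~(E) allows us to take $q_j=s_j^{-2}$, $\gamma=0.55$ and $\zeta=0.6$. Part~(ii) uses~(E) only here.

\begin{prop}\label{prop:ind}
There are constants $C_0$, $\kappa$ and $M$ such that every block $B$ of level $k\ge1$ satisfies
\be\label{eq:ind}
\log\E e^{\lambda D(B)}\,\le\,\sqrt{q_k}+\lambda k^{-3}+C_0\lambda^2/q_k\quad\text{for }0\le\lambda\le\kappa q_k.
\ee
Moreover, for suitable $K_0$ and $K$, all large $k$ and $\lambda\le2\kappa q_k$,
\be\label{eq:two}
\Pr(\Gc^c)\le e^{-2\kappa q_k}\quad\text{and}\quad\sum_{j=1}^{k'}4^jp_je^{y_j}\le1.
\ee
\end{prop}

\begin{proof}
The constants are chosen in the order $K_0$, $C_0$, $K$, $\kappa$, $j_0$, $M$, each depending only on the earlier ones. Here $\kappa\le1$ is small and the others are large. We use induction on $k$. For $k\le j_0+k_1$, Lemma~\ref{lma:tests}(b) gives $\E e^{\lambda D(B)}\le1+e^{q_k}o_M$, so~\eqref{eq:ind} holds if $M$ is large. Now let $k>j_0+k_1$, and assume~\eqref{eq:ind} at all lower levels.

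\emph{Step 1: the event $\Gc$.} Let $i=k-k_1>j_0$ and $Y=(K/K_0)^\zeta$. If $j_0$ is large, then~\eqref{eq:ind} gives $\log\E e^{\kappa q_iD(b)}\le2C_0\kappa^2q_i$ at level $i$. The $9K^2$ blocks of this level in $3B$ fall into nine classes with independent discrepancies. By the inequalities of H\"older and Markov,
$$
\Pr(\Gc^c)\,\le\,\exp\big(-\kappa q_i(Y/9-2C_0\kappa K^2)\big).
$$
By~\eqref{eq:q} we have $q_iY\ge cK^{\zeta-\gamma}K_0^{-\zeta}q_k$. Choose $K$ so that this is at least $36q_k$, and then $\kappa$ so that $2C_0\kappa K^2\le Y/18$. This proves the first half of~\eqref{eq:two}.

\emph{Step 2: the remaining levels.} For $\lambda\le2\kappa q_k$, the last inequality in~\eqref{eq:q} gives
$$
y_j\,\le\,C\kappa q_jK_0^{\gamma-\zeta}(k'-j+1)^22^{-(1-\gamma)(k'-j)}\,\le\,\kappa q_j\delta_j^2/8,
$$
provided that $K_0$ is large. For $j_0\le j\le k'$, apply~\eqref{eq:ind} at level $j$ with $\lambda=\kappa q_j\delta_j/2$. Since $\delta_j\ge j^{-2}$ and $C_0\kappa\le1/2$, Markov's inequality gives, for $j_0$ large,
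\be\label{eq:pj}
p_j\,\le\,121\exp(-\kappa q_j\delta_j^2/4).
\ee
These levels contribute at most $121\sum_{j\ge j_0}4^j\exp(-\kappa q_jj^{-4}/8)\le1/2$ to the sum in~\eqref{eq:two}. For $j<j_0$ we have $p_j\le121j^2o_M$ and $y_j\le q_j$, so these levels contribute at most $1/2$ if $M$ is large. This proves~\eqref{eq:two}.

\emph{Step 3: the discrepancy of $B$.} Fix $\lambda\le\kappa q_k$ and a union $S$ of neighbours of $B$. Apply Lemma~\ref{lma:tests} with $m=\lfloor\frac1{10}\log_2q_k\rfloor$, and let $Z$ be the integral in part~(a). By part~(c) and~\eqref{eq:q}, on $\Gc$ we have $D(B,S)\le k^{-3}+Z$.

Let $U=\sum_jU_j$ be given by Lemma~\ref{lma:mart} with parameter $2\lambda$. The law $\mu_S(\chi)$ depends only on $\psi$ outside $B$, and $U$ does not depend on $F$. So Jensen's inequality and~\eqref{eq:super} give $\E[e^{2\lambda Z-U}1_\Gc]\le T_m$. By Cauchy--Schwarz, \eqref{eq:comp} and~\eqref{eq:two},
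$$
\E\big[e^{\lambda Z}1_\Gc\big]\,\le\,T_m^{1/2}\exp(4C_2\lambda^2s_k^2)\,\le\,T_m^{1/2}\exp(C_0\lambda^2/q_k),
$$
where the last inequality defines $C_0$ in terms of $K_0$. There are $2^8$ choices of $S$, and $e^\lambda\Pr(\Gc^c)\le1$. Hence
$$
\E e^{\lambda D(B)}\,\le\,2^9\,T_m^{1/2}\exp\big(\lambda k^{-3}+C_0\lambda^2/q_k\big).
$$
As $\log_2T_m\le256q_k^{2/5}$, this gives~\eqref{eq:ind} when $j_0$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:gauss}(i) and (ii)]
From now on, constants may depend on those just chosen. We may assume that $\sigma\le t\le1$ and that $n/L$ is large, since otherwise the bounds are trivial for small $c$. For the same reason, it suffices to prove them with a constant $C$ in place of the factor $2$.

Let $k$ be the largest level, so that $2^k\asymp n/L$ and $s_k\asymp\sigma$. Cover $R$ by a bounded number of level-$k$ blocks and reveal them in turn. This expresses $Q_n-\E Q_n$ as a sum of boundedly many terms $X(F)$, with $F=g_n(\omega)g_n(\omega')$. Since $-X(F)=X(1-F)$, it suffices to bound the upper tail of $X(F)$ for a general $F$.

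By Cauchy--Schwarz, Lemma~\ref{lma:mart} and~\eqref{eq:two}, we have $\E[e^{\lambda X(F)}1_\Gc]\le\exp(4C_2\lambda^2s_k^2)$ for $\lambda\le\kappa q_k$. Under~(E), where $q_k=s_k^{-2}$, we may take $\lambda=ct/s_k^2$. Then
$$
\Pr(X(F)\ge t)\,\le\,\exp(-ct^2/s_k^2)+\exp(-2\kappa/s_k^2),
$$
which proves~(ii).

For~(i), choose $\vartheta>0$ with $s_k\ge c2^{-(1-3\vartheta)k}$, and set $J=\lfloor\vartheta k\rfloor$. Let $\Gc'$ be the event that $\Gc$ holds and $I_b=0$ at all levels $j>J$. By~\eqref{eq:two} and~\eqref{eq:pj}, it fails with probability at most $C\exp(-2^{ck})$. For $\lambda\le2\cdot2^{(1-2\vartheta)k}$ and $j\le J$ we have $y_j\le1$, while $\sum_j4^jp_j\le1$ by~\eqref{eq:two}. So Lemma~\ref{lma:mart} and Cauchy--Schwarz give
$$
\E\big[e^{\lambda X(F)}1_{\Gc'}\big]\le\exp(C\lambda^2s_k^2)\quad\text{for }\lambda\le2^{(1-2\vartheta)k}.
$$
Take $\lambda=\min\{ct/s_k^2,2^{(1-2\vartheta)k}\}$, and note that $t\,2^{(1-2\vartheta)k}\ge c2^{\vartheta k}$ because $t\ge cs_k$.
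\end{proof}

\section{The matching lower bound: Proof of Theorem~\ref{thm:gauss}(iii)}

When $L$ is large, changing the density of $\psi$ is too costly a way to bias $h_n$. We bias the presence of closed circuits at scale $L$ instead. The comparison with a change of density is an enhancement argument in the style of~\cite{AG}. Write $h=h_n(r)$.

\begin{lma}\label{lma:tilt}
Let $r\le3/4$ and $t\le t_0$. For either choice of sign there is a probability density $\rho$, depending only on $\psi$ in the central half of $R$, such that
$$
\pm\big(\E[\rho h]-\E h\big)\ge3t\quad\text{and}\quad\E\rho^4\le\exp(Ct^2/\sigma^2).
$$
\end{lma}

\begin{proof}
Take $\ell\asymp\min\{L,n\}$ with $10\le\ell\le\underline n/100$. Choose of the order of $(n/\ell)^2$ squares $b$ of side $\ell$, such that the squares $7b$ are disjoint and lie in the central half of $R$. Let $O_b$ be the event that $\psi$ has a closed dual circuit in $7b$ surrounding $5b$. By~(K4), $\Pr(O_b)\ge c$. For $|u|\le c$, set
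$$
\rho:=\prod_b\Big(1+u\Big(\frac{1_{O_b}}{\Pr(O_b)}-1\Big)\Big).
$$
This is a probability density, and $\E\rho^4\le\exp(Cu^2n^2/\ell^2)$.

Let $\delta=cu/(\ell^2\alpha_4(\ell))$, and let $P_\delta$ be the product measure with parameter $\frac12-\delta$ on the squares $b$ and $\frac12$ elsewhere. We claim that $\E[\rho h]\le P_\delta(g_n=1)$ if $u>0$, and that the reverse inequality holds if $u<0$. Both laws of $\omega$ are products over the squares $7b$ and the remaining edges. We may therefore compare them in one square $7b$, with the configuration outside it fixed.

Let $g^b$ be the value of $g_n$ after closing $5b$, and let $\Gamma=\E[g_n-g^b]$ at criticality. On $O_b$ we have $g_n=g^b$. By the Harris inequality, $\E g_n-\E[g_n|O_b]\ge\Gamma$. So the factor of $\rho$ belonging to $b$ moves the crossing probability by at least $|u|\Gamma$, downwards if $u>0$ and upwards if $u<0$.

It remains to see that changing the parameter in $b$ moves it by at most $|u|\Gamma$. Fix also the configuration outside $5b$, and assume that $g^b=0$, as otherwise nothing changes. If an edge $e\in b$ is pivotal, then it has four arms to the boundary of $3b$, and opening all of $3b$ produces a crossing. These two events are independent. The second event, together with an open circuit in $5b\setminus3b$, implies $g_n=1$. By the Harris inequality and RSW, its probability is therefore at most $CP_\delta(g_n=1)$. Russo's formula and~(K4) now give
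$$
\Big|\frac{d}{d\delta}\log P_\delta(g_n=1)\Big|\,\le\,C\ell^2\alpha_4(\ell).
$$
The relative change is thus at most $|u|$, if the constant in the definition of $\delta$ is small. This proves the claim.

Finally, Russo's formula and~(K4) give $|P_\delta(g_n=1)-\E h|\ge c|\delta|n^2\alpha_4(n)$, as long as $|\delta|n^2\alpha_4(n)\le c$. Take $|u|=Ct\,\ell^2\alpha_4(\ell)/(n^2\alpha_4(n))$, which is allowed for $t\le t_0$. Then $u^2n^2/\ell^2\asymp t^2/\sigma^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:gauss}(iii)]
Let $Y=\pm(h-\E h)$. By Lemma~\ref{lma:tilt} and H\"older's inequality,
\be\label{eq:holder}
t\,\le\,\E\big[\rho Y1_{\{Y\ge t\}}\big]\,\le\,\|\rho\|_4\,\|Y\|_2\,\Pr(Y\ge t)^{1/4}.
\ee
Part~(i) implies that $\|Y\|_2\le C\sigma$. Hence $\Pr(Y\ge t)\ge c(t/\sigma)^4\exp(-Ct^2/\sigma^2)$. This is the required bound for $t\ge\min\{\sigma,t_0\}$, and smaller $t$ follow by monotonicity.
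\end{proof}

\section{Almost sure behaviour: Proof of Theorems~\ref{thm:NS} and~\ref{thm:as}}

Theorem~\ref{thm:NS} is a quick consequence of Theorem~\ref{thm:as}, so we begin there.

\begin{proof}[\bf Proof of Theorem~\ref{thm:NS}]
Since $\E|\Ps_n|$ grows polynomially, Theorem~\ref{thm:as}(i) applies with $r_n=\frac12+1/\log(n+8)$. On the event~\eqref{eq:star}, for every $r>1/2$ we have $h_n(r)=\E g_n(\omega)+o(1)$ and, by~\eqref{eq:law},
$$
Q_n(r,\eps_n)=\E\big[g_n(\omega)g_n(\omega^{\eps_n\tau(r)})\big]+o(1).
$$
Now apply~(K2).
\end{proof}

The same argument proves the last assertion of Theorem~\ref{thm:as}, because $\tau(r_n)\E|\Ps_n|\asymp\Delta_n$. It remains to prove~(i), (ii), and the sufficiency in~(iii).

\begin{proof}[\bf Proof of Theorem~\ref{thm:as}(i) and of sufficiency in (iii)]
Fix $\delta>0$ and a large $k$, and let $r^*$ be the least $r_n$ with $2^k\le n<2^{k+1}$. Consider first a single rectangle with sides of order $2^k$. For $\frac12\le p\le r$, set
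$$
V(p,r):=\E\big[h(p)^2\,\big|\,\eta_r\big],\qquad v(p):=\E\big[h(p)^2\big].
$$
Then $Q(r,\eps)=V(p,r)$ when $\tau(p)=\eps\tau(r)$. Indeed, in both descriptions an edge of $\eta_r$ is open in a given copy with probability $1/(2r)$, and in both copies with probability $1/(4rp)$.

Let $\Theta_k$ be the bound that Theorem~\ref{thm:gauss} gives at $r=r^*$ and $t=\delta$. For $p\le r^*$, the process $(V(p,r))_{r\ge r^*}$ is a reverse martingale with respect to the $\sigma$-algebras generated by $(\eta_{r'})_{r'\ge r}$. Doob's inequality, applied to $(|V(p,r)-v(p)|-\delta)_+$, yields
$$
\Pr\Big(\sup_{r\ge r^*}|V(p,r)-v(p)|>2\delta\Big)\,\le\,\Theta_k/\delta.
$$
Both $V(p,r)$ and $v(p)$ are non-increasing in $p$, by Jensen's inequality, and $v$ is continuous. Use the last bound at $O(1/\delta)$ points of $[\frac12,r^*]$, including the endpoints, between which $v$ drops by at most $\delta$. Outside an event of probability $C\Theta_k/\delta^2$, we get $|V(p,r)-v(p)|\le3\delta$ for all $p\le r^*\le r$.

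For $r^*\le p\le r$ we have
$$
V(\tfrac12,r)^2\le V(p,r)\le V(r^*,r)\quad\text{and}\quad v(\tfrac12)^2\le v(p)\le v(r^*)=v(\tfrac12)^2+\Var h(r^*).
$$
Under either hypothesis $\bar\sigma_k\to0$, so the variance is at most $\delta$ for large $k$. Hence $|V(p,r)-v(p)|\le7\delta$ for all $r\ge r^*$ and $p\le r$.

By the RSW bounds, the critical crossing probability changes little when the sides of the rectangle change by a small fraction. So there is a family of at most $C(\delta)$ rectangles such that each $g_n$ with $2^k\le n<2^{k+1}$ lies between two of their crossing indicators, $g^-\le g_n\le g^+$, with $\E[g^+-g^-]\le\delta$. Since $V$ is monotone in the indicator, the suprema in~\eqref{eq:star} are at most $9\delta$ for all these $n$, outside an event of probability $C(\delta)\Theta_k$.

Under~(E), $\Theta_k\le2\exp(-c\delta^2/\bar\sigma_k^2)$, which is summable by the hypothesis of~(iii). Under the hypothesis of~(i), (K1) gives $n/L(r_n)\ge c\Delta_n$ and $\sigma_n(r_n)\le C\Delta_n^{-c}$. Then $\Theta_k\le2\exp(-c\delta^2(\log k)^2)$, if the exponent in~(i) is large enough. In both cases the Borel--Cantelli lemma completes the proof.
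\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:as}(ii)]
Let $\sum_k\exp(-c_0/\bar\sigma_k^2)=\infty$, and let $n_k$ attain the maximum in $\bar\sigma_k$. The terms with $r_{n_k}>3/4$ have $\bar\sigma_k\le C2^{-ck}$ and are summable, so we discard them. Fix $t\le t_0$ with $Ct^2\le c_0$, where $C$ is the constant in Lemma~\ref{lma:tilt}. For $n=n_k$ and $r=r_n$, take $\rho$ from that lemma with the negative sign.

Let $h^+\ge h$ be the quenched crossing probability when all edges of the corner square $[0,an]^2$ are declared open. Opening them creates a crossing only if an open arm leads from this square to distance $\underline n/5$, and $\rho$ does not affect that region. So $\E[\rho(h^+-h)]\le t$ if $a=a(t)$ is small. Then $Y=\E h-h^+$ satisfies $\E[\rho Y]\ge2t$ and $|Y|\le1$, and the argument in~\eqref{eq:holder} gives
$$
\Pr\big(h^+\le\E h-t\big)\,\ge\,t^4\exp(-c_0/\bar\sigma_k^2).
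$$
This event depends only on the weights in the rectangle that lie outside its corner square. Restrict $k$ to a residue class along which the series still diverges, with a modulus so large that each rectangle lies inside the corner square of the next. The events are then independent. By the second Borel--Cantelli lemma, $h\le h^+\le\E h-t$ for infinitely many $k$, almost surely.
\end{proof}

\end{document}
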